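\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\M}{\operatorname{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rank}{\operatorname{rank}}

\title{On perfect powers and perfect matchings of periodic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A few periodic graphs are known to contain regions whose perfect matchings are counted by perfect powers. We prove that every nondegenerate doubly periodic planar bipartite graph, with arbitrary periodic weights, contains such regions, and we compute the base. The regions are trapezoids with one dented side. The result follows from a formula that extends the Aztec diamond theorem and the dented semihexagon formula to all these graphs. We then turn to the astroid-shaped regions bounded by zigzag paths, and determine the minimal graphs on which they obey a weighted perfect power formula: the Newton polygon must be a trapezoid of height one or two, or one of four exceptional polygons.

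\bigskip\noindent \textbf{Keywords:} perfect matching, perfect power, Aztec diamond, Newton polygon, spectral curve, hexagonal dungeon.
\end{abstract}

\section{Introduction and main results}

Consider a connected plane bipartite graph $G$ with black and white vertices. Assume that the translations by $\Z^2$ preserve $G$ and its coloring, with finitely many orbits of vertices and edges. Give the edges positive weights that are constant on orbits. For a finite subgraph $R$, let $\M(R)$ be the sum, over the perfect matchings of $R$, of the products of their edge weights.

Fix a representative of each vertex orbit. If $b$ is a black and $w$ a white representative, an edge from $b+m$ to $w+m'$ has \emph{offset} $m'-m$. A \emph{torus matching} is a $\Z^2$-invariant perfect matching $M$ of $G$. Its weight is the product of the weights of its edge orbits, and its \emph{class} $[M]\in\Z^2$ is the sum of their offsets. The convex hull $N$ of the classes is the \emph{Newton polygon}; changing the representatives translates it. We call $G$ a \emph{lattice} if every edge lies in a torus matching and $N$ has positive area.

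On the square lattice, the Aztec diamond of order $n$ has $2^{n(n+1)/2}$ perfect matchings \cite{EKLP}. Other lattices give powers of $5$ \cite{Yang} and of $13$ \cite{Ciucu}; see also \cite{Propp,Speyer}. Ciucu and Lai \cite{CL} proved that Blum's hexagonal dungeons have $13^{2a^2}14^{\lfloor a^2/2\rfloor}$ tilings. Lai \cite{Lai} obtained $10^{2a^2}11^{\lfloor a^2/2\rfloor}$ for trimmed augmented Aztec rectangles on a lattice made of crosses, and conjectured that such formulas survive when the edges are weighted. Lai and Musiker \cite{LM1,LM2} proved weighted formulas for four lattices with a common Newton polygon, the last two among them.

Each of these results uses the local structure of a particular lattice. They leave open which lattices have regions counted by perfect powers, and where the bases come from. Our first theorem says that all lattices have such regions.

\begin{thm}\label{main1}
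Every lattice has induced subgraphs $R_1,R_2,\dots$, independent of the weights, such that
\[
\M(R_n)=A^n B^{n(n-1)/2},
\]
where $A$ and $B$ are integer polynomials in the weights, positive at positive weights. The graph $R_n$ has $O(n^2)$ vertices. For some $\varepsilon>0$ and all large $n$, there is a disc of radius $\varepsilon n$ in which every edge of $G$ belongs to some, but not all, perfect matchings of $R_n$.
\end{thm}

The last assertion shows that the powers do not come from a region falling apart into small independent pieces.

Theorem \ref{main1} follows from an explicit formula. Choose any side of $N$, and let $\ell$ be its lattice length. After a change of basis and a translation, this side joins $(0,0)$ to $(\ell,0)$, and
\begin{equation}\label{position}
N\subseteq\{(i,j): j\ge0,\ 0\le i\le \ell+qj\}
\end{equation}
for an integer $q\ge0$. Let $Z_{ij}$ be the total weight of the torus matchings of class $(i,j)$, and put
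\[
p(x)=\sum_i(-1)^iZ_{i0}\,x^i,\qquad p_1(x)=\sum_i Z_{i1}\,x^i .
\]
The roots $x_1,\dots,x_\ell$ of $p$ are real, by the Harnack property of dimer spectral curves \cite{KOS}, and hence positive.

In Section 2 we cut out of $G$ a trapezoid $T_{n,L}$ with $n$ layers, whose base carries white vertices $u+(s,0)$ for $0\le s\le L$. Given $0\le s_1<\dots<s_{n\ell}\le L$, we obtain $T_{n,L}(s_1,\dots,s_{n\ell})$ by deleting the vertices $u+(s_k,0)$, called \emph{dents}.

\begin{thm}\label{main2}
For every lattice and every side of its Newton polygon, the numbers
\[
A_0=\M\big(T_{1,\ell-1}(0,1,\dots,\ell-1)\big),\qquad B_0=Z_{\ell0}^{\,\ell+q}\prod_{i=1}^{\ell}p_1(x_i)
\]
are positive, and
\begin{equation}\label{maineq}
\M\big(T_{n,L}(s_1,\dots,s_{n\ell})\big)=A_0^{\,n}\,B_0^{\,n(n-1)/2}\,Z_{\ell0}^{\,n(L+1-n\ell)}\,S_\mu(\mathbf x).
\end{equation}
Here $S_\mu$ is the Schur polynomial of the partition with parts $s_k-k+1$, and the list $\mathbf x$ consists of $n$ copies of $x_1,\dots,x_\ell$.
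\end{thm}

Up to sign, $B_0$ is the resultant of $p$ and $p_1$. If $G$ is unweighted and minimal (see Section 2), then $p=(1-x)^\ell$, and the right side of \eqref{maineq} becomes
\begin{equation}\label{unweighted}
A_0^{\,n}\,\kappa^{\,\ell n(n-1)/2}\prod_{1\le i<j\le n\ell}\frac{s_j-s_i}{j-i},
\end{equation}
where $\kappa$ is \emph{the number of torus matchings whose class is at lattice distance one from the chosen side}. The honeycomb has $\kappa=1$, which gives the semihexagon formula of \cite{CLP}. The square lattice has $\kappa=2$, which gives the Aztec diamond theorem and its version with dents \cite{EKLP}. Lai's lattice has $\kappa=10$, and the dungeon lattice has $\kappa=13$.

Formulas with Schur functions are familiar for rail yard graphs \cite{BBCCR}, which are built from rows of squares and hexagons. The closest result beyond these is due to Lam and Pylyavskyy \cite{LP}, who factored the loop Schur function of a stretched staircase. It corresponds to a honeycomb with evenly spaced dents and weights periodic in one direction. Galashin and Pylyavskyy \cite{GP} showed that the characteristic polynomial of a cylindrical network gives linear recurrences for its families of paths.

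The classical regions have no dented side. Their natural generalization to a minimal lattice whose Newton polygon has $r\ge4$ sides is the $(r-3)$-parameter family of astroidal zigzag graphs of Berggren, Borodin and George \cite{BBG}. We work with large regions of this kind, which we call \emph{astroids} and define in Section 2. For them, perfect powers are exceptional.

Call a periodic weighting \emph{neutral} if the alternating product of the weights along each zigzag cycle of $G/\Z^2$ is $1$. The constant weighting is neutral, and so are the face weightings of \cite{LM1,LM2}. Let $\cR$ be the ring generated over $\Z$ by indeterminate neutral weights and their inverses. It is a Laurent polynomial ring. We say that a family of regions has a \emph{perfect power formula} if only finitely many irreducible elements of $\cR$, up to units and including prime numbers, divide the values of $\M$ on the family.

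\begin{thm}\label{main3}
Let $G$ be a minimal lattice whose Newton polygon $N$ has at least four sides. The family of all astroids of $G$ has a perfect power formula if and only if, up to an affine automorphism of $\Z^2$, the polygon $N$ is one of the following:
\begin{enumerate}
\item[(a)] a trapezoid (possibly a parallelogram) with two parallel sides at lattice distance $1$ or $2$;
\item[(b)] the quadrilateral with vertices $(0,0),(3,0),(1,2),(0,1)$;
\item[(c)] the pentagon with vertices $(0,0),(2,0),(2,1),(1,2),(0,2)$;
\item[(d)] the pentagon with vertices $(0,0),(2,0),(2,1),(1,2),(0,1)$;
\item[(e)] the hexagon with vertices $(0,0),(1,0),(2,1),(2,2),(1,2),(0,1)$.
\end{enumerate}
If the interior lattice points of $N$ are not collinear, then every family of astroids with a perfect power formula is finite up to translation.
\end{thm}

Aztec diamonds, fortresses and the periodic weightings of Di Francesco and Soto-Garrido \cite{DS} belong to case (a). The lattices of \cite{CL,Lai,LM1,LM2} belong to case (e). We stress that Theorem \ref{main3} concerns indeterminate weights. Special numerical weights can give perfect powers for other polygons, as the unweighted square lattice with an enlarged fundamental domain shows, and we do not classify those.

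The rest of the paper has six sections. Section 2 defines the two families of regions. In Section 3 we express $\M$ of a trapezoid as a determinant and construct perfect matchings. We evaluate the determinant in Section 4, which proves Theorems \ref{main1} and \ref{main2}. Section 5 reduces Theorem \ref{main3} to a question about the spectral curve, and Section 6 answers it. In Section 7 we return to the bases $10$, $11$, $13$ and $14$.

\section{Two families of graphs}

Let $\nu:\Z^2\to\Z$ be a nonzero linear form. A \emph{$\nu$-potential} is an integer-valued function $\psi$ on the vertices of $G$ such that
\begin{enumerate}
\item[(i)] $\psi(v+m)=\psi(v)+\nu(m)$ for all $m\in\Z^2$;
\item[(ii)] $\psi(w)\ge\psi(b)$ for each edge with black end $b$ and white end $w$;
\item[(iii)] equality holds in (ii) on all edges of some torus matching.
\end{enumerate}
Potentials exist by Egerv\'ary's duality theorem for bipartite matchings, applied to $G/\Z^2$ with cost $\nu(m)$ on an edge of offset $m$. An edge or a matching on which equality holds in (ii) is \emph{tight}. For a torus matching $M$, summing over its edge orbits gives
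\begin{equation}\label{slack}
\sum_{bw\in M/\Z^2}\big(\psi(w)-\psi(b)\big)=\nu([M])-\min_N\nu .
\end{equation}
So $M$ is tight exactly when its class minimizes $\nu$.

\medskip
\noindent\textbf{Trapezoids.} Assume \eqref{position}, and draw $G$ with $(1,0)$ pointing right and $(0,1)$ pointing up. Choose potentials $\varphi$, $\alpha$, $\beta$ for the forms $j$, $i$, $qj-i$, respectively. The minima of these forms on $N$ are $0$, $0$, $-\ell$. The set $\{\varphi=k\}$ is \emph{layer $k$}.

Since $N$ has positive area, some edge is not tight for $\varphi$. Translating it, we find a white vertex $u$ in layer $0$ with a neighbor in a negative layer. Add constants to $\alpha$ and $\beta$ so that $\alpha(u)\ge0$, $\beta(u)\ge0$, and $\alpha+\beta\ge0$ on layer $0$. This is possible because $\alpha+\beta$ is invariant under horizontal translations. As $q\ge0$, we then have $\alpha+\beta\ge0$ on all nonnegative layers. For $n\ge1$ and $L\ge0$, let $T_{n,L}$ be the subgraph induced by
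\[
\{v:\ 0\le\varphi(v)<n,\ \ \alpha(v)\ge0,\ \ \beta(v)\ge-L\}.
\]
It contains $u+(s,0)$ for $0\le s\le L$.

\medskip
\noindent\textbf{Astroids.} A \emph{zigzag path} turns maximally right at black vertices and maximally left at white vertices. A lattice is \emph{minimal} if its zigzag paths are infinite and have no self-intersections, and no two of them pass through two common edges in the same order. Number the sides of $N$ cyclically by $1,\dots,r$. Let $\ell_i$ be their lattice lengths and $\nu_i$ their primitive inner normals, so that $\sum\ell_i\nu_i=0$. We use the following standard facts about minimal lattices \cite{Br,GK}.
\begin{enumerate}
\item[(M1)] The zigzag cycles of $G/\Z^2$ form $r$ families. The $i$th consists of $\ell_i$ disjoint simple cycles parallel to side $i$.
\item[(M2)] Each vertex of $N$ is the class of a unique torus matching. The torus matchings with class on side $i$ are obtained from the one at either end by switching along an arbitrary set of cycles of the $i$th family.
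\item[(M3)] The graph $G/\Z^2$ has $2\operatorname{Area}(N)$ faces. Its zigzag cycles bound the faces of an embedding in another connected closed oriented surface.
\end{enumerate}
By (M3), the zigzag cycles span a direct summand of rank $\sum\ell_i-1$ in the free abelian group on the edge orbits. This is why $\cR$ is a Laurent polynomial ring.

Let $\gamma$ be a zigzag path of the $i$th family in the plane. The other edges at its black vertices all leave on one side of $\gamma$, and those at its white vertices leave on the other. Let $H(\gamma)$ be the set of vertices on $\gamma$ or on the first of these sides. All neighbors of a black vertex of $H(\gamma)$ lie in $H(\gamma)$. By (M2), a torus matching with class on side $i$ has no edge leaving $H(\gamma)$. Hence the nested translates of $H(\gamma)$ are the sets $\{\psi\ge k\}$ for a $\nu_i$-potential $\psi$, which we normalize so that $H(\gamma)=\{\psi\ge0\}$.

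Number the paths of the $i$th family as $\gamma_{i,k}$, $k\in\Z$, in the direction of increasing $\nu_i$. Then $\gamma_{i,k}$ stays at bounded distance from the line $\nu_i=k/\ell_i$. Given $c\in\Z^r$, attach to each vertex $v$ a cyclic sequence of $r$ signs, the $i$th being $+$ if $v\in H(\gamma_{i,c_i})$ and $-$ otherwise. Let $AZ_c$ be the subgraph induced by the vertices whose sequence changes sign exactly four times. Such sign sequences are also used in \cite{Tau}.

For $a\in\R^r$, let $\Gamma(a)$ be the closed polygon whose consecutive sides lie on the lines $\nu_i=a_i$. We call $AZ_c$ an \emph{astroid} if $\sum c_i=0$ and the contour $\Gamma(c_1/\ell_1,\dots,c_r/\ell_r)$ is simple, with nonadjacent sides at distance at least $\rho$. The constant $\rho=\rho(G)$ and the origin of the numbering are fixed in Section 5. We show there that an astroid has equally many vertices of each color, and that it is the part of $G$ inside its contour, up to a margin of bounded width.

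\section{Perfect matchings of dented trapezoids}

For a perfect matching $M$ of $G$, let $D_M$ be the orientation of $G$ in which the edges of $M$ point from white to black and all other edges from black to white. Its directed cycles are the $M$-alternating cycles. If $M$ is invariant under a subgroup $\Pi$ of finite index in $\Z^2$, its class with respect to $\Pi$ is the sum of the offsets of its edges modulo $\Pi$. The \emph{displacement} of a closed walk in $D_M/\Pi$ is the vector from the start to the end of a lift.

\begin{lem}\label{digraph}
(a) The digraph $D_M/\Pi$ is strongly connected. The displacements of its closed walks span the same convex cone as the vectors $[M']-[M]$, where $M'$ ranges over the $\Pi$-invariant perfect matchings.

(b) Let $\psi$ be a potential. Each vertex of $G$ starts an infinite walk along which $\psi$ never decreases and tends to $+\infty$ at a linear rate, uniformly in the vertex. The same holds for $-\psi$.
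\end{lem}

\begin{proof}
(a) Superposing $M$ and $M'$ gives directed cycles whose displacements add up to $[M']-[M]$. Conversely, switching along a simple directed cycle changes the class by its displacement. This proves the second claim. Every edge outside $M$ lies in a torus matching, and hence on a directed cycle. Every edge of $M$ is adjacent to such an edge, and lies on the same cycle. A connected digraph with every edge on a directed cycle is strongly connected.

(b) Let $\psi$ be a $\nu$-potential and $M$ a tight torus matching. Then $\psi$ never decreases along $D_M$. Since $N$ has positive area, (a) gives a closed walk on whose displacement $\nu$ is positive. Walk to it and repeat it forever. For $-\psi$, do the same against the orientation.
\end{proof}

We recall Kasteleyn's method in the following form; see \cite{KOS}. One can attach periodic signs to the edges so that the signed weighted adjacency matrix $K$, with black rows and white columns, has two properties.
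\begin{enumerate}
\item[(K1)] Let $R$ be a finite induced subgraph with equally many vertices of each color. If each cycle of $R$ encloses an even number of vertices of $G-R$, then the corresponding submatrix satisfies $\det K_R=\pm\M(R)$.
\item[(K2)] Let $K(x,y)$ be the matrix of $G/\Z^2$ in which an edge of offset $m=(i,j)$ has the extra factor $\chi^m=x^iy^j$. Then $P=\det K(x,y)$ equals $\sum_{i,j}(-1)^{ij+i+j}Z_{ij}\,x^iy^j$.
\end{enumerate}
Other choices of signs replace $P$ by $\pm P(\pm x,\pm y)$.

Fix torus matchings $M^-$ and $M^+$ of classes $(0,0)$ and $(\ell,0)$. The first is tight for $\varphi$ and $\alpha$, and the second for $\varphi$ and $\beta$.

\begin{lem}\label{basic}
(a) Each layer of $T_{n,L}$ has $\ell$ more white than black vertices.

(b) The graph $T_{n,L}(s_1,\dots,s_{n\ell})$ satisfies the hypotheses of (K1).

(c) Enlarge this graph by lowering the bound on $\alpha$ or on $\beta$ by one. Then the new vertices are matched among themselves in every perfect matching, and $\M$ is multiplied by $Z_{00}^n$ or $Z_{\ell0}^n$, respectively. This can be repeated.
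\end{lem}

\begin{proof}
(a) The orbit of a vertex $v$ of a given layer has $L+1+\alpha(v)+\beta(v)$ elements in that layer of $T_{n,L}$. Pair the orbits by $M^-$. By \eqref{slack}, applied to $\alpha$ and $\beta$, the excess of white vertices is $0+\ell$.

(b) By Lemma \ref{digraph}(b), each vertex with $\varphi<0$ or $\varphi\ge n$ is joined to infinity outside our graph. So is each dent, by the choice of $u$. A cycle encloses none of these. The other missing vertices form the two sets $\{\alpha<0\}$ and $\{\beta<-L\}$ in the strip $0\le\varphi<n$, which are disjoint because $\alpha+\beta\ge0$. The first is matched to itself by $M^-$ and the second by $M^+$. Hence the enclosed missing vertices come in pairs.

(c) We treat $\beta$; the other case is the same. The new vertices are all those of the strip with $\beta=-L-1$, and $M^+$ matches them among themselves. By (ii), a new white vertex has no old neighbor. So the new vertices are always matched among themselves. The sum of $\varphi(w)-\varphi(b)$ is the same for all such matchings, and it is zero for $M^+$, so no edge between layers is used. In each layer, the new vertices represent every orbit once, and their edges represent the edge orbits tight for both $\varphi$ and $\beta$. Their perfect matchings thus correspond to the torus matchings of class $(\ell,0)$.
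\end{proof}

\begin{lem}\label{exist}
If $d$ is large enough, then for all $n\ge1$ the graph
\[
R_n=T_{n,(n\ell-1)d}\big(0,d,2d,\dots,(n\ell-1)d\big)
\]
has a perfect matching. Moreover, these graphs satisfy the last assertion of Theorem \ref{main1}.
\end{lem}

\begin{proof}
Write $D=D_{M^+}$, and let $\mathcal K$ be the cone spanned by $N-(\ell,0)$. The directed cycles of $M^+\cup M^-$ on the torus are simple, and their displacements lie in $\mathcal K$ and add up to $(-\ell,0)$. So $\ell$ of them have displacement $(-1,0)$ and the others have displacement zero. Change $M^-$ to agree with $M^+$ on the latter. The lifts of the remaining cycles are disjoint infinite directed paths running to the left, which we call \emph{strands}. Each layer contains $\ell$ strands.

By Lemma \ref{digraph}(a), some closed walk of $D/\Z^2$ has its displacement $m_0$ in the interior of $\mathcal K$. It lifts to a closed walk winding once around the cylinder $\R^2/\Z m_0$. Split this walk into simple cycles. Their winding numbers are $0$ or $\pm1$, so one of them is $1$. That cycle lifts to a simple directed path $\pi_\infty$ with period $m_0$. After a translation, $\pi_\infty$ can be reached from $u$. Let $\pi$ follow a shortest directed path from $u$ to $\pi_\infty$, and then follow $\pi_\infty$ forever.

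Let $\sigma_1,\sigma_2,\dots$ be the strands in the nonnegative layers, from the bottom up. The vertex $u$ is joined to points far below through negative layers, so it lies on or below $\sigma_1$. Hence $\pi$ reaches $\sigma_1,\sigma_2,\dots$ in this order. Since $\varphi$ never decreases along $\pi$, the strands in layers $0,\dots,n-1$ are $\sigma_1,\dots,\sigma_{n\ell}$.

For $1\le k\le n\ell$, let $\pi_k$ follow $\pi+((k-1)d,0)$ until it first meets $\sigma_k$, and then follow $\sigma_k$ forever. We claim that these paths are disjoint when $d$ exceeds a constant independent of $n$. Their initial parts are disjoint, because $\pi$ stays near a nonhorizontal line. Let $j<k$. The initial part of $\pi_j$ stays below $\sigma_k$. The set $\pi\cap\sigma_j$ lies in a subpath of $\sigma_j$ of bounded length, so $\pi_k$ meets $\sigma_j$ only upstream of the point where $\pi_j$ joins it. This proves the claim.

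Switch $M^+$ along all the $\pi_k$. We get a perfect matching of the strip $0\le\varphi<n$ with the dents removed. It agrees with $M^-$ far to the left and with $M^+$ far to the right. It therefore restricts to a perfect matching of a large enlargement of $R_n$. By Lemma \ref{basic}(c), it restricts further to a perfect matching $M_n$ of $R_n$.

For the second assertion, let $M^*$ be obtained by switching $M^+$ along all the paths $\pi_\infty+(kd,0)$, $k\in\Z$. Consider the approximate parallelogram between $\sigma_1$ and $\sigma_{\lfloor n\ell/2\rfloor}$, and between $\pi_{\lfloor n\ell/2\rfloor+1}$ and $\pi_{n\ell}$. For large $d$, and apart from a margin of bounded width, it lies in $R_n$ and $M_n$ agrees with $M^*$ on it. It contains a disc of radius proportional to $n$. So it suffices to show that every edge of $G$ lies on an $M^*$-alternating cycle of bounded length.

The matching $M^*$ is invariant under the group $\Pi$ generated by $(d,0)$ and $m_0$. If $I$ is the index of $\Pi$, the class of $M^*$ is $I\cdot(\ell,0)+m_0$, which is interior to $IN$ for large $d$. By Lemma \ref{digraph}(a), the displacements in $D_{M^*}/\Pi$ positively span the plane. Take a closed walk through all edges, with displacement $\delta$. For some $k\ge1$, the vector $-k\delta$ is a sum of displacements of closed walks. Splicing these into $k$ copies of the first walk gives a walk that closes up in the plane. Thus every edge lies on a directed cycle of $D_{M^*}$, whose length can be bounded by periodicity.
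\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{main2}}

Let $\chi^m$ act on formal linear combinations of vertices as translation by $m$. For a black vertex $b$, regard the row $K_b=\sum_wK_{bw}\,w$ as such a combination. We will compute modulo these rows, in the spirit of Kuperberg's Kasteleyn cokernels \cite{Kup}.

\begin{lem}\label{adj}
For each white vertex $w$, the element $Pw$ is a linear combination of rows $K_b$ such that
\[
\psi(b)\ge\psi(w)+\min_N\nu
\]
for every $\nu$ and every $\nu$-potential $\psi$. The coefficients are integer polynomials in the weights.
\end{lem}

\begin{proof}
We may assume that $w$ is a representative. Then $Pw=\sum_b\operatorname{adj}K(x,y)_{wb}\,K_b$, summed over the black representatives. A monomial $\chi^m$ of the coefficient of $K_b$ contributes the row $K_{b+m}$. It comes from a perfect matching of $G/\Z^2-\{b,w\}$ with total offset $m$. Let $\Sigma_W$ and $\Sigma_B$ be the sums of $\psi$ over the white and the black representatives. Adding (ii) over this matching gives
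\[
\nu(m)+\Sigma_W-\psi(w)\ge\Sigma_B-\psi(b).
\]
By \eqref{slack}, $\Sigma_B-\Sigma_W=\min_N\nu$. So $\psi(b+m)\ge\psi(w)+\min_N\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $Q=\{(i,j):j\ge0,\ 0\le i\le L+qj\}$. If a polynomial $f$ is supported in $Q$, then $fu$ involves only vertices with $\varphi\ge0$, $\alpha\ge0$ and $\beta\ge-L$. By (ii), the same is true of $K_b$ for every black vertex $b$ of $T_{n,L}$. Discarding the terms with $\varphi\ge n$, we regard all these elements as rows indexed by the white vertices of $T_{n,L}$. Let
\[
[f_1,\dots,f_{n\ell}]_{n,L}
\]
be the determinant formed by the rows $K_b$ and the rows $f_1u,\dots,f_{n\ell}u$. By Lemma \ref{basic}, the matrix is square, and
\[
[x^{s_1},\dots,x^{s_{n\ell}}]_{n,L}=\pm\M\big(T_{n,L}(s_1,\dots,s_{n\ell})\big).
\]

By Lemma \ref{adj}, the bracket is unchanged if we add to an entry a multiple of $\chi^mP$ with $m+N\subseteq Q$. By (K2), we can write $P=p-yF$ with $F(x,0)=p_1(x)$. Both $p$ and $yF$ are supported in $N$, so $p^k-(yF)^k$ is $P$ times a polynomial supported in $(k-1)N$. Therefore
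\begin{equation}\label{replace}
\text{$x^ap^k$ may be replaced by $x^ay^kF^k$ whenever $a\ge0$ and $a+k\ell\le L$.}
\end{equation}

For $k=n$, the new row is zero. So, on polynomials in $x$ of degree at most $L$, the bracket descends to an alternating form of top degree on the $n\ell$-dimensional space $\C[x]/(p^n)$. This gives
\begin{equation}\label{schur}
[x^{s_1},\dots,x^{s_{n\ell}}]_{n,L}=S_\mu(\mathbf x)\,[1,x,\dots,x^{n\ell-1}]_{n,L}.
\end{equation}
Indeed, modulo a polynomial of degree $n\ell$ with distinct roots, the determinant of the $x^{s_k}$ in the basis $1,\dots,x^{n\ell-1}$ is the quotient of alternants that defines $S_\mu$. The case of repeated roots follows by continuity.

Write $Z=Z_{\ell0}$. The polynomials $x^ap^k$ with $0\le a<\ell$ and $0\le k<n$ are obtained from $1,x,\dots,x^{n\ell-1}$ by a triangular substitution of determinant $\pm Z^{\ell\binom n2}$. Apply \eqref{replace} to each of them. The $\ell$ rows with a given $k$, and the rows $K_b$ with $b$ in layer $k$, are now supported in layers $k$ and higher. By Lemma \ref{basic}(a), the matrix is block triangular with square blocks. Layer $k$ of $T_{n,L}$ is a translate of $T_{1,L+qk}$, so
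\[
Z^{\ell\binom n2}\,[1,x,\dots,x^{n\ell-1}]_{n,L}=\pm\prod_{k=0}^{n-1}\,[p_1^k,\,xp_1^k,\dots,x^{\ell-1}p_1^k]_{1,L+qk}.
\]
Each bracket on the right descends to $\C[x]/(p)$, where multiplication by $p_1$ has determinant $\prod_ip_1(x_i)$. By Lemma \ref{basic}(c), the $k$th factor is therefore
\[
\prod_{i}p_1(x_i)^k\cdot[1,x,\dots,x^{\ell-1}]_{1,L+qk}=\pm A_0\,Z^{L+qk-\ell+1}\prod_ip_1(x_i)^k .
\]
The total exponent of $Z$ is
\[
n(L-\ell+1)+(q-\ell)\binom n2=n(L+1-n\ell)+(\ell+q)\binom n2 .
\]
Together with \eqref{schur}, this proves \eqref{maineq} up to sign, and both sides are nonnegative. Finally, Lemma \ref{exist} with $n=2$ shows that $A_0B_0\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Take the graphs $R_n$ of Lemma \ref{exist}. For evenly spaced dents, $S_\mu(\mathbf x)$ is a quotient of two Vandermonde determinants. It equals the product of $e(s,t)=s^{d-1}+s^{d-2}t+\dots+t^{d-1}$ over all unordered pairs of entries of $\mathbf x$. Also,
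\[
n(L+1-n\ell)=(d-1)\Big((\ell-1)n+2\ell\binom n2\Big).
\]
So \eqref{maineq} gives $\M(R_n)=A^nB^{n(n-1)/2}$ with
\[
A=\M(R_1),\qquad B=B_0\,Z_{\ell0}^{\,2\ell(d-1)}\prod_{i,j=1}^{\ell}e(x_i,x_j).
\]
The products $\prod_i p_1(x_i)$ and $\prod_{i,j}e(x_i,x_j)$ are symmetric in the roots of $p$. Their degrees in each root are at most $\ell+q$ and $2\ell(d-1)$, respectively. Hence $B$ is an integer polynomial in the weights. The bound on the number of vertices is clear, and the last assertion is in Lemma \ref{exist}.
\end{proof}

\section{Astroids and the spectral curve}

From now on $G$ is minimal, $r\ge4$, and $N$ has $g$ interior lattice points. The weights are neutral, and they are units of an integral domain, such as $\cR$ or $\C$. We relate astroids to line bundles on the spectral curve. This point of view is not new: see \cite{Fock,GGK} for the spectral transform, \cite{BBG,Tau} for astroidal graphs, and \cite{BD} for the role of torsion points. We include proofs because we need the relation over $\cR$, and for curves tangent to the toric boundary.

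By (M2), all torus matchings with class on the boundary of $N$ have the same weight. After dividing by it,
\begin{equation}\label{family}
P=P_\partial+\sum_{m}h_m\chi^m ,
\end{equation}
where $m$ runs over the interior lattice points. Here $P_\partial$ is a fixed integer polynomial supported on the boundary. Its restriction to side $i$ is a monomial times $(1\pm t)^{\ell_i}$, where $t$ is the primitive monomial along that side. Let $X$ be the toric surface of $N$, with boundary divisors $D_1,\dots,D_r$, and let $C\subset X$ be the curve $P=0$. It misses the torus fixed points, so it lies in the smooth part of $X$. It meets $D_i$ in a single point $z_i$, with multiplicity $\ell_i$.

Given $c\in\Z^r$, let $\varphi_i$ be the potential with $H(\gamma_{i,c_i})=\{\varphi_i\ge0\}$. To a representative $v$ attach the sheaf $\cO(\sum_i\varphi_i(v)D_i)$, and identify its rational section $\chi^m$ with the vertex $v+m$. This section is regular along $D_i$ exactly when the $i$th sign of $v+m$ is $+$. Let $\mathcal B_c$ and $\mathcal W_c$ be the direct sums of these sheaves over the black and the white representatives. By (ii), the map $b\mapsto K_b$ defines an exact sequence
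\begin{equation}\label{ses}
0\to\mathcal B_c\to\mathcal W_c\to\cL_c\to0 .
\end{equation}
By Lemma \ref{adj}, the local equations of $C$ annihilate $\cL_c$, so $\cL_c$ is a sheaf on $C$. By construction,
\begin{equation}\label{twist}
\cL_{c+\lambda}\cong\cL_c\otimes\cO\Big(-\sum_i\frac{\lambda_i}{\ell_i}D_i\Big)\qquad\text{if $\ell_i\mid\lambda_i$ for all $i$.}
\end{equation}

Take complex weights, and let $c'$ be obtained by increasing $c_i$ by one. The band $H(\gamma_{i,c_i})\setminus H(\gamma_{i,c_i+1})$ contains one zigzag path of the $i$th family. By (M2), it has exactly two perfect matchings invariant under the primitive translation along it. Its Kasteleyn determinant is thus a monomial times $1\pm t$. The snake lemma shows that $\cL_{c'}$ is a subsheaf of $\cL_c$, with quotient of length one supported at $z_i$. Hence the Euler characteristic of $\cL_c$ is a constant minus $\sum c_i$. By \eqref{ses}, the constant does not depend on the weights. \emph{We number the zigzag paths so that it is zero.} If $C$ is smooth, then $\cL_c$ is a line bundle, being the cokernel of a matrix whose determinant is the equation of $C$. In that case
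\begin{equation}\label{shift}
\cL_c\cong\cL_0\Big(-\sum_ic_iz_i\Big),\qquad \deg\cL_0=g-1 .
\end{equation}

\begin{lem}\label{coker}
If $\rho$ is large enough, then for every astroid $AZ_c$ the submatrix $K_{AZ_c}$ is square, its determinant is $\pm\M(AZ_c)$, and its cokernel is $H^1(C,\cL_c)$.
\end{lem}

\begin{proof}
Here ``bounded'' means bounded in terms of $G$, and $\rho$ is large compared with all such bounds.

\emph{Step 1: sign changes.} For $\xi\in\R^2$ and $a\in\R^r$, put $\eta_i=\nu_i(\xi)-a_i$. Extend $\eta$ piecewise linearly to a cycle with $r$ nodes. As $\xi$ moves along the $i$th line, $\eta_{i-1}$ and $\eta_{i+1}$ vary in opposite directions. So $\xi$ lies on side $i$ of $\Gamma(a)$ exactly when $\eta_i=0$ and $\eta_{i-1}\eta_{i+1}\ge0$. As long as $\xi\notin\Gamma(a)$, all zeros of $\eta$ are therefore isolated sign changes, and they move continuously. Their number is two for distant $\xi$, and it changes by two across a side. If $\Gamma(a)$ is simple, the number inside is thus zero or four.

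For a vertex $v$, define $a(v)$ by $\nu_i(v)-a_i(v)=\varphi_i(v)+\frac12$. The signs of $\eta$ at $(v,a(v))$ are the signs of $v$. All the $a(v)$ lie in a cube $\mathcal Q$ of bounded size centered at $(c_i/\ell_i)_i$, and $\Gamma(a)$ is simple for $a\in\mathcal Q$. For such $a$, the sum $\sum\ell_i\eta_i=-\sum\ell_ia_i$ is bounded. If $\eta$ had constant sign, all $\eta_i$ would be bounded and all corners would be near $\xi$, which is impossible. So every vertex has two or four sign changes. Moreover, $v\in AZ_c$ exactly when $(v,a(v))$ lies in
\[
U=\{(\xi,a):a\in\mathcal Q,\ \xi\text{ inside }\Gamma(a)\}.
\]

Counting sign changes also describes $U$ locally. Near side $i$ and away from the corners, it is $\{\eta_i>0\}$ or $\{\eta_i<0\}$. Near the corner of sides $i$ and $i+1$, the signs of $\eta_{i-1}$ and $\eta_{i+2}$ are constant, and $U$ is one of
\begin{equation}\label{corner}
\{\max(\eta_i,\eta_{i+1})>0\},\quad\{\min(\eta_i,\eta_{i+1})<0\},\quad\{\eta_i>0>\eta_{i+1}\},\quad\{\eta_i<0<\eta_{i+1}\}.
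\end{equation}

\emph{Step 2: cohomology.} The cohomology of a toric divisorial sheaf is graded by monomials, which here are vertices. The part of $H^k$ belonging to a vertex is the reduced cohomology $\widetilde H^{k-1}$ of the subset of the $r$-cycle spanned by its minus signs. Inclusions of sheaves induce restriction maps. This is the \v{C}ech computation of \cite[Theorem 9.1.3]{CLS}, which is valid over any ring. By Step 1, both $\mathcal B_c$ and $\mathcal W_c$ have $H^0=H^2=0$. Their modules $H^1$ are free on the black and on the white vertices of $AZ_c$, respectively. The generator for a vertex is the indicator function of one of its two negative arcs. The two ranks agree, since $\cL_c$ has Euler characteristic zero.

The set $U$ is a disc bundle over a cube. So we can select one of the two negative arcs continuously over $U$, and we use it to define the generators. Let $bw$ be an edge of $AZ_c$. The segment from $(b,a(b))$ to $(w,a(w))$ has bounded length, and no $\eta_i$ decreases along it. Each of the local descriptions of $U$ shows that the segment stays in $U$. Hence the selected arc of $b$ shrinks to the selected arc of $w$, and generator restricts to generator. The map $H^1(\mathcal B_c)\to H^1(\mathcal W_c)$ is therefore $K_{AZ_c}$. By \eqref{ses}, its cokernel is $H^1(\cL_c)$.

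\emph{Step 3: the hypothesis of (K1).} A cycle of $AZ_c$ lies inside the simple polygon obtained by moving the sides of the contour outward by a bounded distance. Let $v\notin AZ_c$ be enclosed by the cycle. Then $v$ is near the contour. If it were near side $i$ and far from the corners, Lemma \ref{digraph}(b) for $\varphi_i$ would give a walk of bounded length from $v$ that avoids $AZ_c$ and leaves this polygon. This is impossible, so $v$ is at bounded distance from a corner, say of sides $i$ and $i+1$. There, by \eqref{corner}, membership in $AZ_c$ depends only on $\varphi_i$ and $\varphi_{i+1}$. The torus matching at the corresponding vertex of $N$ is tight for both. It therefore pairs up the enclosed vertices of $G-AZ_c$ near this corner.
\end{proof}

We also need to know that neutral weights realize almost all curves \eqref{family} and almost all line bundles on them. We quote two results.
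\begin{enumerate}
\item[(H1)] The Harnack curves with a given Newton polygon and given boundary points, which may coincide, are parametrized by the $g$ areas of the holes of their amoebas, ranging over $\R_{\ge0}^g$. When all areas are positive, the curve is smooth in $(\C^*)^2$ and has $g$ compact real ovals \cite{KO,Ol}.
\item[(H2)] Given such a curve and a point on each compact oval, there are positive periodic weights on $G$ with this spectral curve, for which the section of $\operatorname{coker}K(x,y)$ defined by a fixed white vertex vanishes in $(\C^*)^2$ exactly at the given points. See \cite[Theorem 49]{BCT}, which builds on \cite{KO,Fock}.
\end{enumerate}
A \emph{gauge transformation} multiplies the weights of all edges at a vertex orbit by a constant. Let $\mathcal J$ be the variety of pairs consisting of a smooth curve \eqref{family} and a line bundle of degree $g-1$ on it.

\begin{lem}\label{dominant}
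The variety $\mathcal J$ and the torus of neutral complex weights modulo gauge both have dimension $2g$. The rational map that sends weights to $(C,\cL_0)\in\mathcal J$ is dominant.
\end{lem}

\begin{proof}
If $G/\Z^2$ has $E$ edges and $V$ vertices, the torus has dimension $E-(\sum\ell_i-1)-(V-1)$. By (M3) and the formulas of Euler and Pick, this is $2g$.

The constant weighting gives a Harnack curve \cite{KOS}. By (H1), a nonempty open set of real vectors $(h_m)$ gives Harnack curves with $g$ compact ovals. The weights supplied by (H2) are neutral, because by (M2) the alternating products along the zigzag cycles are, up to sign, the roots of the side polynomials. These curves are also smooth at each $z_i$. Indeed, in the coordinates \eqref{position}, the derivative of $P$ in $y$ at that point is a nonzero multiple of $p_1(1)$, and $p_1(1)\neq0$ by Theorem \ref{main2}. They have genus $g$, so $\mathcal J$ is irreducible of dimension $2g$.

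On each of these curves, $\cL_0$ is the line bundle of the $g$ chosen points plus a divisor supported on the $z_i$. The latter has only finitely many possibilities, since its coefficients are bounded below and its degree is fixed. The choices of points are Zariski dense in the $g$th symmetric power of $C$. So the bundles $\cL_0$ are Zariski dense in $\operatorname{Pic}^{g-1}(C)$, for a Zariski dense set of curves.
\end{proof}

In particular, the $h_m\in\cR$ are algebraically independent. Also $\M(AZ_c)\ne0$ for every astroid, because a general line bundle of degree $g-1$ has no cohomology.

Let $\Lambda$ be the group of all $\lambda\in\Z^r$ such that $\sum\lambda_iz_i$ is a principal divisor on the generic curve \eqref{family}. It lies in the hyperplane $\sum\lambda_i=0$. It contains the rank two group of vectors $(\ell_i\nu_i(m))_i$, which come from monomials and correspond to translations of $AZ_c$.

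\begin{thm}\label{criterion}
A family of astroids $AZ_c$ has a perfect power formula if and only if its indices $c$ lie in finitely many cosets of $\Lambda$.
\end{thm}

\begin{proof}
Let $\Lambda'$ be the subgroup of finite index in $\Lambda$ defined by $\ell_i\mid\lambda_i$ for all $i$. For $\lambda\in\Lambda'$, the line bundle in \eqref{twist} is trivial on the generic curve, which is defined over $\mathbb Q(h)$. Choosing trivializations for a basis of $\Lambda'$ and clearing denominators, we find a nonzero $\Delta\in\Z[h]$ such that all these bundles are trivial on $C$ over $\Z[h,1/\Delta]$. So $\cL_c\cong\cL_{c'}$ over $\cR[1/\Delta]$ whenever $c-c'\in\Lambda'$. By Lemma \ref{coker}, the two Kasteleyn matrices then have isomorphic cokernels. The determinant of a square matrix generates the zeroth Fitting ideal of its cokernel. Hence
\begin{equation}\label{unit}
\M(AZ_c)/\M(AZ_{c'})\ \text{ is a unit of }\ \cR[1/\Delta].
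\end{equation}
This proves sufficiency.

For necessity we may assume $g\ge1$, since for $g=0$ all divisors of degree zero are principal. Let $\Phi$ be the product of the finitely many irreducible factors. Gauge transformations only rescale each $\M(AZ_c)$, so the hypersurface $\Phi=0$ is gauge invariant. By Lemma \ref{dominant}, its image in $\mathcal J$ has dimension less than $2g$. So there is a dense open set $\mathcal V\subseteq\mathcal J$ all of whose points come from weights with $\Phi\ne0$. By Lemma \ref{coker} and \eqref{shift},
\[
H^1\Big(C,\cL\big(-\textstyle\sum c_iz_i\big)\Big)=0\qquad\text{for all $(C,\cL)\in\mathcal V$ and all $c$ in the family.}
\]

For each $\lambda\notin\Lambda$, the smooth curves on which $\sum\lambda_iz_i$ is principal form a proper closed subset. Choose a complex curve $C$ outside these countably many subsets, over which $\mathcal V$ is nonempty. In $\operatorname{Pic}^{g-1}(C)$, the bundles with $H^1\ne0$ form the theta divisor. Its translates by the classes of $\sum c_iz_i$ all lie in the complement of $\mathcal V$, which contains only finitely many irreducible divisors. The theta divisor is irreducible and is fixed by no nonzero translation. So there are only finitely many such classes, that is, finitely many cosets of $\Lambda$.
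\end{proof}

\section{Proof of Theorem \ref{main3}}

We first check that there are enough astroids.

\begin{lem}\label{many}
The family of all astroids has a perfect power formula if and only if $\rank\Lambda=r-1$.
\end{lem}

\begin{proof}
It suffices to find $a$ with $\sum\ell_ia_i=0$ such that $\Gamma(a)$ is simple and has no side of length zero. These two properties are open and invariant under scaling. So the indices of astroids will include all integer points of arbitrarily large balls in the hyperplane $\sum c_i=0$, and Theorem \ref{criterion} applies.

Write the sides of $\Gamma(a)$ as $t_ie_i$, where $\ell_ie_i$ are the side vectors of $N$. The symmetry of mixed areas gives $\sum\ell_ia_i=\sum t_i\min_N\nu_i$. Thus the conditions that the polygon closes up and that $\sum\ell_ia_i=0$ together say that $(t_i)$ is a linear dependence among the affine functions $\nu_i-\min_N\nu_i$. These functions span the extreme rays of a three-dimensional convex cone, in cyclic order. So any four of them have a dependence with alternating signs.

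Choose four whose normals positively span the plane, and set the other $t_i$ to zero. At each corner, the resulting quadrilateral turns by $\theta-\pi$, where $\theta\in(0,\pi)$ is the angle between consecutive chosen normals. The total is $-2\pi$, so the quadrilateral is convex. Now give each omitted side a small nonzero $t_k$ with the sign of the preceding chosen side, and adjust the four chosen values slightly to restore the dependence. If $i$ and $j$ are consecutive chosen sides, then $\nu_j$ is strictly monotone along the sides $i,\dots,j-1$. So this chain is simple and meets side $j$ only at its end. Hence the polygon is simple.
\end{proof}

Next we compute the rank of $\Lambda$ from the reducible members of \eqref{family}, as in the Shioda--Tate formula. Assume $g\ge1$, and let $\mathcal C\subset(\C^*)^2\times\C^g$ be the hypersurface $P=0$. For an irreducible polynomial $\delta\in\C[h]$, taken up to scalars, let $k_\delta$ be the number of irreducible components of $\{\delta=0\}\subset\mathcal C$. The fibers of $\mathcal C\to\C^g$ are curves, so each component dominates the hypersurface $\delta=0$ in $\C^g$. At a general point of that hypersurface, $P$ therefore has at least $k_\delta$ distinct irreducible factors. For $g=1$ it has exactly $k_\delta$.

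\begin{lem}\label{rank}
If $g\ge1$, then $\rank\Lambda=2+\sum_\delta(k_\delta-1)$.
\end{lem}

\begin{proof}
Solving $P=0$ for one $h_m$ identifies the coordinate ring of $\mathcal C$ with a polynomial ring over $\C[x^{\pm1},y^{\pm1}]$. This ring has unique factorization, and its units are the scalar multiples of monomials. The coordinate ring of the generic curve minus the points $z_i$ is obtained by inverting all $\delta$. Its unit group modulo $\C^*$ is thus free on $x$, $y$ and the prime factors of the various $\delta$. Each $\delta$ has $k_\delta$ distinct prime factors, and different $\delta$ have none in common. Finally, $\Lambda$ is the quotient of this group by the subgroup generated by the $\delta$.
\end{proof}

\begin{lem}\label{high}
If $g\ge2$, then $\rank\Lambda\le3$. Equality can hold only if $N$ has two parallel sides at lattice distance $2$.
\end{lem}

\begin{proof}
Suppose $k_\delta\ge2$, and let $P$ be general on $\delta=0$. Assume first that $P=P'P''$, where the Newton polygons $N'$ and $N''$ of the factors both have positive area. Let them have $g'$ and $g''$ interior lattice points. There are finitely many such decompositions $N=N'+N''$ up to translation. The side polynomials of a factor divide those of $P$, so they determine its boundary coefficients up to a common scalar. Counting parameters gives
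\[
g'+g''\ge g-1\ge1 .
\]
By Pick's formula, $g=g'+g''+V-1$, where $V=\operatorname{Area}(N)-\operatorname{Area}(N')-\operatorname{Area}(N'')$ is the mixed area. So $V\le2$. Say $g'\ge1$, and choose a unimodular triangle $\tau\subseteq N''$. By monotonicity, $V$ is at least the mixed area of $N'$ and $\tau$. This is the least $k$ such that a lattice translate of $k\tau$ contains $N'$. Since $2\tau$ has no interior lattice point, $V\ge3$, a contradiction.

So at most one irreducible factor of $P$ has a two-dimensional Newton polygon, and some factor is a binomial. In suitable coordinates it is $x-x_0$. Then $N$ has two horizontal sides, and $x_0$ is the unique nonzero root of the bottom side polynomial. Each horizontal row of $P$ vanishes at $x_0$. The rows containing interior lattice points impose independent linear conditions on $h$, so there is exactly one such row. Since $g\ge2$, this row determines the horizontal direction. It therefore determines the binomial and $\delta$. Thus there is only one such $\delta$, and $k_\delta=2$.

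Finally, the width of $N$ is a concave function of the height. It is at least $1$ at the top and at the bottom, and it exceeds $1$ on the row containing the interior points. So it exceeds $1$ at every intermediate height, and every intermediate row contains an interior lattice point. Hence the height is $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By Lemma \ref{many}, we must decide when $\rank\Lambda=r-1$.

If $g=0$, this always holds. The polygons with $g=0$ and $r\ge4$ are exactly the trapezoids of height $1$ \cite{Rab}.

Let $N$ be a trapezoid with $g\ge1$ and horizontal sides at heights $0$ and $2$. By (K2), both of these rows of $P$ vanish at $x=1$. The value of the middle row at $x=1$ is a polynomial $\delta$ of degree one in $h$. On $\delta=0$, the polynomial $P$ has the factor $x-1$ and another factor involving $y$. So $k_\delta\ge2$ and $\rank\Lambda=3=r-1$. By Lemma \ref{high}, no other polygon with $g\ge2$ qualifies.

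Now let $g=1$. There are sixteen such polygons \cite{PRV}: five triangles, four trapezoids of height $2$, the polygons (b)--(e), and three more. The primitive boundary vectors of these three are
\begin{gather*}
(2,1),\ (-1,1),\ (-1,-1),\ (0,-1);\\
(1,0),\ (1,0),\ (-1,2),\ (-1,-1),\ (0,-1);\\
(1,0),\ (1,1),\ (-1,1),\ (-1,-1),\ (0,-1).
\end{gather*}
A factorization of $P$ splits such a list into sublists with sum zero. The first two lists, which describe quadrilaterals, cannot be split. So $\rank\Lambda=2<3$ for them. The third describes a pentagon, and it splits only into a segment and a unimodular triangle. Both factors are then determined up to scalars, so $\rank\Lambda\le3<4$.

It remains to treat (b)--(e). Place the interior point at the origin. All boundary lattice points are then primitive, so by (K2) all boundary coefficients have the same sign. We may therefore take $P_\partial$ to have positive binomial coefficients. Returning to the coordinates of the theorem, we have
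\[
\begin{array}{lll}
\text{(b)}& P_\partial+3xy=(1+x+y)\big((1+x)^2+xy\big);&\\[2pt]
\text{(c)}& P_\partial+3xy=(1+x)(1+y)(1+x+y);&\\[2pt]
\text{(d)}& P_\partial+3xy=(1+y)\big((1+x)^2+xy\big),& P_\partial+2xy=(1+x+y)(1+x+xy);\\[2pt]
\text{(e)}& P_\partial+3xy=(1+x+xy)(1+y+xy),& P_\partial+2xy=(1+x)(1+y)(1+xy).
\end{array}
\]
By Lemma \ref{rank}, the rank of $\Lambda$ is at least $3$, $4$, $4$ and $5$, respectively. This is $r-1$ in each case.

Finally, suppose that the interior lattice points are not collinear. Then $\rank\Lambda=2$ by Lemma \ref{high}, so the translations have finite index in $\Lambda$. The last assertion now follows from Theorem \ref{criterion}.
\end{proof}

\section{Relation to trimmed Aztec rectangles and hexagonal dungeons}

Lai \cite{Lai} pointed out the resemblance between his formula, with bases $10$ and $11$, and the dungeon formula, with bases $13$ and $14$. The two lattices are Models 3 and 4 of \cite{LM2}, and both have the hexagon (e) as Newton polygon. Their quotients by $\Z^2$ have $14$ and $17$ perfect matchings, respectively. The exact exponents for such regions are given in \cite{CL,Lai,LM2}. Our argument reads the bases off from this single count.

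\begin{prop}
Let $G$ be an unweighted minimal lattice with Newton polygon (e) and with $t$ torus matchings. After the primes dividing $(t-4)(t-3)$ are removed from the numbers $\M(AZ_c)$, only finitely many values remain.
\end{prop}

\begin{proof}
Six torus matchings have their class on the boundary, so
\[
P=(1+x)(1+y)(1+xy)-(t-4)xy=(1+x+xy)(1+y+xy)-(t-3)xy .
\]
Put $\Delta=(t-4)(t-3)$ and work over $\Z[1/\Delta]$. Let $f$ be one of the five displayed factors, viewed as a section of the line bundle of its Newton polygon. Let $I$ be the set of sides of $N$ that occur as sides of that polygon. The section $xy$ cuts out $\sum_iD_i$. So the scheme $C\cap\{f=0\}$ equals $\{f=0\}\cap\sum_iD_i$, which is $C\cap\sum_{i\in I}D_i$. Thus $f$ trivializes the line bundle \eqref{twist} attached to its divisor, already over $\Z[1/\Delta]$. By Lemma \ref{rank}, these divisors and those of the monomials generate a group of rank five. The proof of \eqref{unit} now applies over $\Z[1/\Delta]$.
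\end{proof}

The values $t=14$ and $t=17$ give the pairs $10,11$ and $13,14$. The smaller base $t-4$ is the number of torus matchings on the middle row of the hexagon, that is, the number $\kappa$ in \eqref{unweighted}. So $10$ and $13$ have a counterpart on every lattice, by Theorem \ref{main2}. The larger bases $11$ and $14$ come from the decomposition of this hexagon into two triangles. By the proof of Lemma \ref{high}, a decomposition into two polygons of positive area contributes to $\Lambda$ only when $N$ has at most one interior lattice point.

\end{document}
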